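\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\triend}{\hfill$\triangle$}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Restriction theorems of nearly optimal degree]{Restriction theorems of nearly optimal degree for framed sheaves in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

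\begin{abstract}
We prove that a $\mu$-(semi)stable framed sheaf of rank $r$, with arbitrary nonzero framing, on a nonsingular projective variety of dimension $d\geq 2$ stays $\mu$-(semi)stable on a general hypersurface of degree at least an explicit number $a_0(r,d)$. The characteristic is arbitrary. If $a_*$ is the least integer with $\binom{a_*+d-1}{d-1}>r$, there are counterexamples in every degree below $a_*$, while $a_0\leq a_*+O((1+a_*/d)\log d)$ with an absolute constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donaldson \cite{Do} described framed instantons by means of vector bundles on the projective plane that are trivialized along a line. Huybrechts and Lehn \cite{HL1} placed these objects in a general theory. A \emph{framed sheaf} on a polarized variety $X$ is a pair $\cE=(E,\alpha)$, where $\alpha$ is a morphism from a coherent sheaf $E$ to a fixed sheaf $F$. Its $\mu$-(semi)stability depends on a parameter $\delta_1>0$. Sala \cite{Sa} extended the restriction theorems of Mehta and Ramanathan \cite{MR1,MR2} to this setting, and his result enters the construction of the framed Uhlenbeck-Donaldson compactification \cite{BMT}.

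\begin{theorem*}[Sala]
Let $X$ be a nonsingular polarized variety of dimension at least two in characteristic zero, and let $F$ be supported on a divisor $D_{fr}$. Let $\cE$ have positive rank and nonzero framing. If $\cE$ is $\mu$-semistable with respect to $\delta_1$, then $\cE|_D$ is $\mu$-semistable with respect to $a\delta_1$ for $a\gg0$ and general $D\in|\cO_X(a)|$. The analogue for $\mu$-stability holds when $F$ is a vector bundle on $D_{fr}$, $E$ is locally free near $D_{fr}$, and $\alpha|_{D_{fr}}$ is an isomorphism.
\end{theorem*}

The degree in this theorem is not effective and depends on $\cE$. We remove the hypotheses on the characteristic and on $F$, as well as the extra hypotheses of the stable case, and we nearly determine the best degree that depends only on the rank $r$ and the dimension $d$. Put
\begin{align*}
a_*(r,d)&:=\min\Big\{a\geq1\ \Big|\ \binom{a+d-1}{d-1}>r\Big\},\\
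a_0(r,d)&:=\min\Big\{r,\ a_*+16(\log_2d+11)\Big(1+\frac{a_*}{d-1}\Big)\Big\}.
\end{align*}

\begin{theorem*}
Let $(X,\cO_X(1))$ be a nonsingular polarized variety of dimension $d\geq2$ over an algebraically closed field of any characteristic. Let $F$ be any coherent sheaf, and let $\cE=(E,\alpha\colon E\to F)$ have rank $r>0$ and nonzero framing. If $\cE$ is $\mu$-semistable (resp.\ $\mu$-stable) with respect to $\delta_1$, then for every $a\geq a_0(r,d)$ and general $D\in|\cO_X(a)|$ the restriction $\cE|_D$ is $\mu$-semistable (resp.\ $\mu$-stable) with respect to $a\delta_1$.

Both assertions fail for every $a<a_*(r,d)$, already for $X=\PP^d$ and $F$ a line bundle on a hyperplane.
\end{theorem*}

One has $a_*\leq((d-1)!\,r)^{1/(d-1)}$. The ratio $a_0/a_*$ is bounded by an absolute constant, and it is $1+O(\log d/d)$ as soon as $a_*\geq d$. For surfaces $a_0=a_*=r$. For $d\geq3$ we have not been able to decide whether $a\geq a_*$ always suffices.

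Framed (semi)stability amounts to two inequalities between $\mu(\cE)$ and ordinary Harder-Narasimhan slopes (Proposition \ref{prop:slopes}), as with Bradlow's pairs \cite{Br}. Both cases of the theorem therefore follow from a restriction theorem for unframed \emph{semistable} sheaves with the same bound (Theorem \ref{thm:unframed}). That theorem is the main content of the paper. Its closest predecessor is Flenner's theorem \cite{Fl}, which needs characteristic zero and, for fixed $d$, a degree of order $(r^2\deg X)^{1/(d-1)}$. In any characteristic, Maruyama \cite{Ma} treated $r<d$, and Langer \cite{La1,La2} gave bounds that involve the discriminant of the sheaf. Langer's theorems also apply to special divisors, which ours does not. Pustetto \cite{Pu} proved non-effective restriction theorems for decorated sheaves.

As in \cite{Fl}, we start from the second fundamental form of a destabilizing subsheaf on the universal hypersurface. As in \cite{MR1}, we pass to a reducible hypersurface. We regard the form as a family of Kronecker modules on a union of hyperplanes. By Helly's theorem in a building, fewer than $r$ arrows suffice to keep such a module semistable. We arrange that these arrows vanish on many trees of lines. This forces a determinant to have more zeros on a rational curve than its degree allows.

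\subsection*{Conventions}

The ground field $k$ is algebraically closed, of characteristic $p\geq0$. Sheaves are coherent. A \emph{nonsingular polarized variety} is a nonsingular irreducible projective variety with a very ample line bundle. Degrees, slopes, $\mu_{\max}$ and $\mu_{\min}$ are as in \cite{HL2}, with $\mu_{\max}(0)=-\infty$. We write $T(E)$ for the torsion subsheaf of $E$. The word \emph{general} refers to a dense open set. An object is \emph{generic} if it is a generic point of its parameter space over the field generated by all previous choices. The symbol $(\leq)$ means $\leq$ in statements on semistability and $<$ in statements on stability.

\section{Characterization of $\mu$-(semi)stability by means of extremal slopes}

In this section we express the framed condition in unframed terms. Let $X$ be a nonsingular polarized variety of dimension $d$ and let $\delta_1>0$ be a real number. Let $\cE=(E,\alpha)$ have rank $r>0$ and $\alpha\neq0$, and put $\mu(\cE):=(\deg E-\delta_1)/r$.

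\begin{definition}[\cite{HL1,Sa}]
The framed sheaf $\cE$ is \emph{$\mu$-(semi)stable} with respect to $\delta_1$ if $\ker\alpha$ is torsion free (possibly zero) and
\begin{itemize}
\item[(a)] $\deg E'\ (\leq)\ \rk(E')\mu(\cE)$ for all nonzero $E'\subseteq\ker\alpha$,
\item[(b)] $\deg E'-\delta_1\ (\leq)\ \rk(E')\mu(\cE)$ for all $E'\subset E$ with $\rk E'<r$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:slopes}
The framed sheaf $\cE$ is $\mu$-(semi)stable if and only if $\ker\alpha$ is torsion free and
\[
\mu_{\max}(\ker\alpha)\ (\leq)\ \mu(\cE)\ (\leq)\ \mu_{\min}(E/T(E)).
\]
In this case $\dim\mathrm{Im}\,\alpha\geq d-1$.
\end{proposition}

\begin{proof}
Condition (a) is the first inequality. Since $\deg E-\delta_1=r\mu(\cE)$, condition (b) says that $\mu(\cE)\,(\leq)\,\mu(E'')$ for all quotients $E''$ of positive rank. Dividing $E''$ by its torsion does not increase its slope, so this is the second inequality. If $\dim\mathrm{Im}\,\alpha\leq d-2$, then $\mu(\ker\alpha)=\deg E/r>\mu(\cE)$.
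\end{proof}

\section{Kronecker modules}

In this section we collect the linear algebra that we need. The main point is that the semistability of a Kronecker module is witnessed by few arrows.

A \emph{Kronecker module} $W$ over an infinite field consists of nonzero finite-dimensional vector spaces $S,Q$, a finite-dimensional space $U$ of \emph{arrows}, and a linear map $\phi\colon U\to\Hom(S,Q)$. A \emph{submodule} is a pair of subspaces $(S',Q')$ with $\phi(U)S'\subseteq Q'$. For any pair of subspaces put
\[
\theta(S',Q'):=\frac{\dim S'}{\dim S}-\frac{\dim Q'}{\dim Q}.
\]
The \emph{defect} $\gamma(W)\geq0$ is the maximum of $\theta$ on submodules, and $W$ is \emph{semistable} if $\gamma(W)=0$. We write $\gamma(W,U')$ when only the arrows in $U'\subseteq U$ are used. Since $\theta$ is additive, the submodules attaining the maximum are closed under sums. We call the largest one the \emph{maximal destabilizing submodule}.

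\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] The defect is invariant under field extension and upper semicontinuous in families. If a finite extension of the field acts on $S$ and $Q$ and commutes with the arrows, the defect is the same over both fields.
\item[(b)] Let $g_i$ span $U$. The module $W$ is semistable if and only if, for some $N\geq1$ and some matrices $T_i$, the map
\[
A=\sum_iT_i\otimes\phi(g_i)\colon S^{N\dim Q}\longrightarrow Q^{N\dim S}
\]
is invertible. Every map of this form has corank at least $N'\gamma(W)$, where $N'=N\dim S\dim Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $W'$ be the maximal destabilizing submodule over an algebraically closed extension. The image of a morphism $W'\to W/W'$ has $\theta\geq0$, so it vanishes by maximality. The scheme of submodules with the dimensions of $W'$ is thus geometrically one reduced point, hence a rational point. Semicontinuity follows from the properness of Grassmannians. The last assertion holds because the maximal destabilizing submodule is invariant under automorphisms.

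(b) The first assertion is King's criterion \cite{Ki}, combined with the theorem that determinants span the semi-invariants in every characteristic \cite{DW,DZ}. For the second, restrict $A$ to a submodule.
\end{proof}

\subsection*{Spaces of filtrations}

A \emph{filtration} $\sigma$ of a vector space $P\neq0$ is given by a basis with real weights, $\sigma^t$ being the span of the vectors of weight at least $t$. Any two filtrations are split by a common basis, and their distance is the Euclidean distance of the weight vectors. The space $\cB_c(P)$ of filtrations of mean weight $c$ is the Euclidean cone over the Tits building of $P$. It is a complete CAT(0) space of dimension $\dim P-1$ \cite[II.3, II.10]{BH}. (For another use of CAT(0) geometry for Kronecker modules, see \cite{HaHi}.)

We need two facts on complete CAT(0) spaces. First, a finite set has a unique circumcentre, which lies in every closed convex set containing it \cite[II.2]{BH}. Second, \emph{Helly's theorem} holds: in dimension $n$, finitely many convex sets have a common point if any $n+1$ or fewer of them do \cite[Theorem 1.1]{Iv}.

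A linear map $g\colon S\to Q$ \emph{preserves} a pair of filtrations $\sigma=(\sigma_S,\sigma_Q)$ if $g(\sigma_S^t)\subseteq\sigma_Q^t$ for all $t$. This condition is convex in $\sigma$, because the geodesic from $\sigma_0$ to $\sigma_1$ is
\[
\sigma_\tau^t=\sum_{(1-\tau)t_0+\tau t_1\geq t}\sigma_0^{t_0}\cap\sigma_1^{t_1}.
\]
It is closed, because filtrations at distance at most $\varepsilon$ satisfy $\sigma_0^t\subseteq\sigma_1^{t-\varepsilon}$. Put $\theta(\sigma):=\int\theta(\sigma^t)\,dt$. This is the mean weight of $\sigma_S$ minus that of $\sigma_Q$. A module fails to be semistable exactly when all its arrows preserve some $\sigma$ with $\theta(\sigma)>0$.

\begin{lemma}\label{lem:helly}
If $W$ is semistable, any spanning set of arrows has a subset of at most $\dim S+\dim Q-1$ elements for which $W$ is still semistable.
\end{lemma}

\begin{proof}
We may assume the set finite. Each arrow defines a convex subset of $\cB_1(S)\times\cB_0(Q)$, formed by the pairs that it preserves. By shifting and rescaling weights, a set of arrows gives a semistable module if and only if the corresponding subsets have empty intersection. Apply Helly's theorem in dimension $\dim S+\dim Q-2$.
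\end{proof}

In the next lemma we view a subspace as a filtration with weights $1$ and $0$.

\begin{lemma}\label{lem:sym}
Let $P_j\subseteq P$ and $P'_j\subseteq P'$ be subspaces indexed by a nonempty finite set $J$. Assume that each permutation of $J$ is induced by semilinear automorphisms of $P$ and $P'$. Let $\sigma$ and $\sigma'$ be the circumcentres of $\{P_j\}$ and $\{P'_j\}$. If a linear map sends $P_j$ into $P'_j$ for all $j$, or for at least $\max(\dim P,\dim P')$ indices $j$, then it preserves $(\sigma,\sigma')$.
\end{lemma}

\begin{proof}
Let $J'$ be the set of these indices. The circumradius of a subfamily of $\{P_j\}$ depends only on its cardinality. By Helly's theorem applied to balls, $J'$ and $J$ give the same circumradius, hence the same circumcentre. The same holds for $P'$.

By symmetry, each component of the circumcentre of $\{(P_j,P'_j)\}_{j\in J'}$ is equidistant from the corresponding subspaces. The squared radius is then the sum of the two squared distances, so this circumcentre is $(\sigma,\sigma')$. It lies in the closed convex set of pairs preserved by the map.
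\end{proof}

\begin{lemma}\label{lem:graded}
Let $W$ be semistable and let $I\subseteq U$ be a subspace. There is a pair of filtrations $\lambda$ with integer weights and graded pieces $S^i,Q^i$ such that:
\begin{itemize}
\item[(a)] the arrows in $I$ preserve $\lambda$, and all arrows send $\lambda_S^i$ into $\lambda_Q^{i-1}$;
\item[(b)] the module $\overline W=(\bigoplus S^i,\bigoplus Q^i)$, with arrows $I$ in degree $0$ and $U/I$ in degree $-1$, is semistable;
\item[(c)] if $\theta(\lambda^i)>0$, then $S^i\neq0$ and $Q^{i-1}\neq0$.
\end{itemize}
If $h$ is the number of integers $i$ with $\theta(\lambda^i)>0$, then $2h\leq\dim S+\dim Q$ and $\theta(\lambda)\leq h\,\gamma(W,I)$.
\end{lemma}

\begin{proof}
Let $\lambda$ satisfy (a), as the trivial filtration does. If $S^i=0$ or $Q^{i-1}=0$, then $\lambda^i$ is a submodule of $W$. This gives (c). The last assertions follow, since $\theta(\lambda)=\sum_i\theta(\lambda^i)$.

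In particular we can choose $\lambda$ satisfying (a) with $\theta(\lambda)$ maximal. The maximal destabilizing submodule of $\overline W$ is invariant under the grading torus, so it is graded. Define $\tilde\lambda^i\subseteq\lambda^{i-1}$ as the preimage of its part of degree $i-1$. Then $\tilde\lambda$ satisfies (a) and $\theta(\tilde\lambda)=\theta(\lambda)+\gamma(\overline W)$. Hence $\gamma(\overline W)=0$.
\end{proof}

\section{Degeneration of the second fundamental form}

In this section we turn a counterexample to the restriction theorem into a family of Kronecker modules on a union of hyperplanes. The only trace of $X$ that remains is the action of its function field.

Fix $a\geq1$ and $d\geq2$. Put $V:=H^0(\PP^d,\cO(a))$ and $M:=\ker(V\otimes\cO\to\cO(a))$. Let $l_1,\dots,l_a$ be generic linear forms, let $f_0=l_1\cdots l_a$, and let $f_1$ be a generic form of degree $a$. Let $K$ be generated over $k$ by the coefficients of $f_0$ and $f_1$. The hypersurface $D_0=\{f_0=0\}\subset\PP^d_K$ is integral, because permutations of the $l_j$ fix $K$. Let $\eta$ be its generic point.

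\begin{remark}\label{rem:field}
Let $R$ be a finite extension of $k(\PP^d)$, not necessarily separable. Let $B$ be an integral $k$-variety with a $GL_{d+1}$-action and an equivariant map to $\PP^d$. Using translations, we see that over $\mathbb A^d$ the variety $B$ is a product $\mathbb A^d\times B_0$. So $R\otimes_{k(\PP^d)}k(B)$ is a field. This applies to $k(\eta)$. It also applies to the fields generated by the generic configurations below, each of which includes a point $x\in\PP^d$ and is defined by projectively invariant conditions. \triend
\end{remark}

\begin{definition}
A \emph{negative module of rank at most $r$} consists of an open set $D^\circ\subseteq D_0$ whose complement has codimension at least two, nonzero vector bundles $S,Q$ on $D^\circ$, and a morphism $\phi\colon S\otimes M\to Q$, such that:
\begin{itemize}
\item[(a)] $\Theta:=(\det Q)^{\rk S}\otimes(\det S)^{-\rk Q}$ is a negative power of $\cO(1)$;
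\item[(b)] the Kronecker module at $\eta$ is semistable;
\item[(c)] for some finite extension $R$ of $k(\PP^d)$, the field $R\otimes_{k(\PP^d)}k(\eta)$ acts on $S_\eta$ and $Q_\eta$, commuting with the arrows, and their dimensions over it have sum at most $r$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:degeneration}
Let $E$ be a $\mu$-semistable torsion free sheaf of rank at most $r$ on a nonsingular polarized variety $X$ of dimension $d$. Either $E|_D$ is $\mu$-semistable for general $D\in|\cO_X(a)|$, or there exists a negative module of rank at most $r$.
\end{proposition}

\begin{proof}
Assume that the first alternative fails. Let $\pi_0\colon X\to\PP^d$ be a finite linear projection. If $p>0$, let $\pi_j$ be its composition with the map raising the coordinates to the power $p^j$. Let $\Pi=|\cO_{\PP^d}(a)|$, let $Z\subset\PP^d\times\Pi$ be the incidence variety, and let $Z_j$ be its pull-back by $\pi_j$.

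The variety $Z_j$ is the bundle of lines in $\pi_j^*M$. So the determinant of a sheaf $G$ on $Z_j$ has the form $L\boxtimes\cO_\Pi(e)$. Put
\[
\deg_0G:=\deg L-\mu(E)\rk G.
\]
This function is additive and vanishes on the pull-back $E_{Z_j}$. It is nonnegative on torsion sheaves, as one sees by restricting to a general fibre over $\Pi$.

\emph{Step 1: some subsheaf of $E_{Z_0}$ has $\deg_0>0$.} By openness of semistability \cite[Section 2.3]{HL2}, $E$ is not $\mu$-semistable on the generic member of $|\cO_X(a)|$. Extend a destabilizing subsheaf, of rank $s$, to the incidence variety of $|\cO_X(a)|$. Its determinant is $L\boxtimes\cO(-e)$ with $\deg L>s\mu(E)$. Over the locus where $E$ is locally free, its Pl\"ucker vector is a nonzero homogeneous polynomial map with decomposable values
\[
M':=\ker\big(H^0(\cO_X(a))\otimes\cO_X\to\cO_X(a)\big)\longrightarrow\Lambda^sE\otimes L^{-1}.
\]
The subbundle $\pi_0^*M\subseteq M'$ has trivial quotient. Take the lowest nonzero term of the expansion of this map along $\pi_0^*M$, and evaluate it at a general constant section of the quotient. The result is a nonzero homogeneous map on $\pi_0^*M$, whose values are decomposable because this is a closed condition. It defines a saturated subsheaf of $E_{Z_0}$ of rank $s$ whose determinant receives a nonzero map from some $L\boxtimes\cO_\Pi(-e')$. This subsheaf has $\deg_0>0$.

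\emph{Step 2: we obtain a nonzero second fundamental form.} Since $E$ embeds in a sum of line bundles, $\deg_0$ is bounded above on subsheaves of $E_{Z_0}$. Choose a saturated subsheaf $S$ maximizing $\deg_0$, of least rank, and let $Q$ be the quotient. Then
\begin{equation}\label{eq:signs}
\deg_0>0\text{ on quotients of $S$ of positive rank},\qquad\deg_0\leq0\text{ on subsheaves of }Q.
\end{equation}
Differentiation along the fibres over $X$ gives a map $S\otimes T_{Z_0/X}\to Q$. Suppose that it vanishes. Write $k(Z_0)=k(X)(t_1,t_2,\dots)$. The Grassmann coordinates of the generic fibre of $S$ are killed by all $\partial/\partial t_i$. They do not all lie in $k(X)$, since $E$ is $\mu$-semistable. Hence $p>0$ and they lie in $k(X)(t_1^p,t_2^p,\dots)$. So $S$ descends along the relative Frobenius morphism $Z_0\to Z_1$ over $X$. This morphism is flat and preserves $\deg_0$, so \eqref{eq:signs} still holds on $Z_1$.

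Nonconstant coordinates descend only finitely many times. Thus on some $Z_j$ the second fundamental form is nonzero. Using the relative Euler sequence and twisting $Q$ by $\cO_\Pi(-1)$, we get a nonzero map $\phi\colon S\otimes\pi_j^*M\to Q$, with \eqref{eq:signs} unchanged.

\emph{Step 3: we make the generic module semistable.} Divide $S$ by the common kernel of the arrows, and replace $Q$ by the image of $\phi$. This preserves \eqref{eq:signs}. Take the Harder-Narasimhan filtration of the generic Kronecker module and extend it by saturated subsheaves. The factors $(S_i,Q_i)$ are generically semistable, and the ratios $\rho_i=\rk S_i/\rk Q_i$ are finite, positive and decreasing. If $\deg_0S_i\leq\rho_i\deg_0Q_i$ for all $i$, summation by parts and \eqref{eq:signs} give
\[
0<\deg_0S\leq\sum_i\rho_i\deg_0Q_i\leq0,
\]
which is absurd. Replacing $(S,Q)$ by a suitable factor, we may assume that it is generically semistable and that $\deg_0S/\rk S>\deg_0Q/\rk Q$.

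Now push $S$, $Q$ and $\phi$ forward by the finite flat map $Z_j\to Z$, keeping their names, and put $R=k(X)$. The new line bundle $\Theta$ is a positive power of the norm of the old one. Hence $\Theta=\cO(-c)\boxtimes\cO_\Pi(e)$ with $c>0$. The generic module is semistable by Lemma \ref{lem:basic}(a).

\emph{Step 4: we specialize, following Langton \cite{Lan}.} Let $\mathcal D$ be the hypersurface $f_0+\varepsilon f_1=0$ over $K[\varepsilon]_{(\varepsilon)}$, and pull the module back to its generic fibre. The scheme $\mathcal D$ is normal, and it is regular outside the loci $\varepsilon=l_i=l_j=f_1=0$, which have codimension three or are empty. By Remark \ref{rem:field}, $R\otimes_{k(\PP^d)}\cO_{\mathcal D,\eta}$ is a discrete valuation ring with uniformizer $\varepsilon$.

Fix a generically invertible map $A$ as in Lemma \ref{lem:basic}(b), with $g_i$ and $T_i$ regular at $\eta$. Consider pairs of lattices over this valuation ring in the generic fibres of $S$ and $Q$ for which $\phi$ is regular. Choose a pair minimizing the length of $\operatorname{coker}A$ over $\cO_{\mathcal D,\eta}$. Let $\gamma$ be the defect of its reduction modulo $\varepsilon$. The preimage of the maximal destabilizing submodule is another such pair, and its length is smaller by $N'\gamma$. So $\gamma=0$.

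These lattices extend the reflexive hulls of $S$ and $Q$ to reflexive sheaves on $\mathcal D$, and $\phi$ extends too. Reflexive modules over regular local rings of dimension at most two are free. So the extensions are locally free outside codimension three. Since $D_0$ is a principal prime divisor of $\mathcal D$, we still have $\Theta\simeq\cO(-c)$. Restriction to $D_0$ gives a negative module.
\end{proof}

\section{Negative modules along rational curves}\label{sec:curves}

In this section we prove the basic inequality, and we apply it to lines. Fix a negative module of rank at most $r$. We work over an algebraically closed field $\Omega\supset K$ of infinite transcendence degree, where $D_0=H_1\cup\dots\cup H_a$ with $H_j=\{l_j=0\}$. For $y\in D^\circ(\Omega)$ let $W_y$ be the module at $y$. Its space of arrows $M_y$ consists of the forms of degree $a$ vanishing at $y$. For a curve $T$, let $I_T\subseteq V_\Omega$ be the space of forms vanishing on $T$.

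Let $\nu\colon\PP^1\to H_1$ be a generic morphism of degree $n$, with $n=1$ if $d=2$. Its image $C$ lies in $D^\circ$. Let $\xi\in\PP^1$ be generic, also with respect to all later choices, and put
\[
x:=\nu(\xi),\qquad\gamma_n:=\gamma(W_x,I_C).
\]
The $H_j$ are conjugate over $K$, so each of them gives the same number $\gamma_n$. Suppose that $y\in T\cap D^\circ$, where $T\subseteq H_j$, and that $(y,I_T)$ is a specialization of the corresponding generic pair in $H_j$. Then semicontinuity gives
\begin{equation}\label{eq:semicont}
\gamma(W_y,I_T)\geq\gamma_n.
\end{equation}

Let $K_1=K(\nu,\xi)$. Apply Lemma \ref{lem:graded} to $W_x$ and $I_C$ over the field $R\otimes_{k(\PP^d)}K_1$. We obtain $\lambda$, $\overline W$ and $h$, with
\begin{equation}\label{eq:h}
2h\leq r,\qquad\theta(\lambda)\leq h\gamma_n.
\end{equation}

\begin{definition}
A subspace $U\subseteq V_\Omega$ is \emph{sufficient} if $\overline W\otimes_{K_1}\Omega$ is semistable for the arrows
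\[
\overline U:=(U\cap I_C)\oplus(U\cap M_x)/(U\cap I_C).
\]
\end{definition}

The space $V_\Omega$ is sufficient. The other spaces that we use are defined over the field $K_2\supseteq K_1$ generated by a generic configuration. By Remark \ref{rem:field} and Lemma \ref{lem:basic}(a), sufficiency can be tested over the field $R\otimes_{k(\PP^d)}K_2$, over which $\overline W$ has total dimension at most $r$. We always apply Lemmas \ref{lem:helly} and \ref{lem:sym} over that field.

\begin{lemma}\label{lem:key}
Let $U$ be sufficient and let $M_U=\ker(U\otimes\cO_{\PP^1}\to\nu^*\cO(a))$. Assume that the sections of $M_U(c)$ span its fibre $U\cap M_x$ at $\xi$, where $c\geq1$. If there are $v\geq0$ distinct points $y\in C$ with $U\subseteq M_y$ and $\gamma(W_y,U)\geq\gamma_n$, then $v<ch$.
\end{lemma}

\begin{proof}
Choose a basis $g_i$ of $U\cap I_C$, and sections $g'_i$ of $M_U(c)$ that complete it to a basis at $\xi$. By Lemma \ref{lem:basic}(b) there are constant matrices $T_i,T'_i$ giving an invertible map $\overline A$, of size $N'$, for $\overline W\otimes_{K_1}\Omega$. Consider on $\PP^1$ the map
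\[
A(z)=\sum T_i\otimes\phi(g_i)+z\sum T'_i\otimes\phi(g'_i),
\]
where $z$ is a variable with values in $\cO(-c)$. The coefficient $J_e$ of $z^e$ in $\det A(z)$ is a section of $\nu^*\Theta^N\otimes\cO(ce)$. This line bundle has degree less than $ce$.

Split $\lambda$ at $\xi$, and let $z^{\lambda}$ act by $z^i$ in weight $i$. Then $z^{\lambda_Q}A(z)z^{-\lambda_S}$ is polynomial in $z$, with constant term $\overline A$. Hence $J_e\neq0$ for $e=N'\theta(\lambda)$.

At each of the $v$ points, $A(z)$ has corank at least $N'\gamma_n$ for all $z$. So every coefficient of $\det A(z)$ vanishes there to order at least $N'\gamma_n$. By \eqref{eq:h},
\[
vN'\gamma_n<cN'\theta(\lambda)\leq chN'\gamma_n.
\]
It follows that $\gamma_n>0$ and $v<ch$.
\end{proof}

\begin{proposition}\label{prop:linear}
If a negative module of rank at most $r$ exists, then $r>a$.
\end{proposition}

\begin{proof}
Suppose that $r\leq a$, so that $a\geq2$. Take $n=1$ and a generic plane containing $C$ (all of $\PP^2$ if $d=2$). It cuts out lines $\ell_j\subseteq H_j$, with $\ell_1=C$. For $j\geq2$ put $y_j=\ell_1\cap\ell_j$. For all $j$ put $B_j=\bigcap_{i\neq j}I_{\ell_i}$.

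\emph{Step 1: for $j\geq2$, the space $B_j$ does not act by zero on $W_x$.} Otherwise, by symmetry, $B_1$ acts by zero along each $\ell_j$ with $j\geq2$, hence at each $y_j$. Choose two more general points $y_0,y_1\in\ell_1$. Let $e_0,\dots,e_a$ be forms that restrict to the Lagrange basis for $y_0,\dots,y_a$ on $\ell_1$, with $e_0,e_1\in B_1$.

The bundles $M_{\langle e_0,e_j\rangle}\simeq\cO(-1)$, for $j\geq1$, span $M_x$ together with $I_C$. Each has a fibre on which $\phi$ vanishes: for $j\geq2$ the fibre $\langle e_0\rangle$ at $y_j$, and for $j=1$ the fibre at $y_2$. After division by a linear form, each of them therefore gives a morphism $\nu^*S\to\nu^*Q$. Lemma \ref{lem:basic}(b) now yields a nonzero section of $\nu^*\Theta^N$, which is absurd.

\emph{Step 2: we find a large graded piece.} Choose a maximal set $J_0\subseteq\{2,\dots,a\}$ such that $U=\bigcap_{j\in J_0}I_{\ell_j}$ is sufficient. Lemma \ref{lem:key} with $c=1$ and \eqref{eq:semicont} give $|J_0|<h$. Let $J$ be the complement of $J_0$ in $\{2,\dots,a\}$ and let $u=|J|$. Then $h\geq1$ and $u\geq a-h\geq1$.

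For $j\in J$ put $U_j=U\cap I_{\ell_j}$. The maximal destabilizing submodule $\overline W_j$ for the arrows $\overline U_j$ is graded and has $\theta>0$. Permutations of the $l_j$, $j\in J$, fix $K_1$. So they act semilinearly on the graded pieces and permute the $\overline W_j$. Taking circumcentres in each graded piece, we get a pair of filtrations $\sigma$ on $\overline W$ with $\theta(\sigma)=\theta(\overline W_j)>0$.

Ternary forms of degree $u$ are spanned by the products of $u$ out of $u+2$ general linear forms. Binary forms of degree $u$ are spanned by the products of $u$ out of $u+1$. Hence the degree $0$ part of $\overline U$ is spanned by arrows lying in all but at most two $\overline U_j$. Its degree $-1$ part is spanned by arrows lying in all but at most one.

Since $U$ is sufficient, one of these arrows has a component $g\colon P\to P'$ between graded pieces that does not preserve $\sigma$. Put $w=\max(\dim P,\dim P')$. By Lemma \ref{lem:sym}, $w\geq u-1$, and $w\geq u$ if $g$ has degree $-1$.

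\emph{Step 3: we count dimensions.} Let $q$ be the number of nonzero spaces among the $S^i$ and $Q^i$. Then $q\geq2h$ by Lemma \ref{lem:graded}(c). Also $q\geq3$: otherwise the pieces are $S^i$ and $Q^{i-1}$, so $I_C$ acts by zero, against Step 1. Hence $q\geq h+2$, and
\[
u+h\leq w+q-1\leq r\leq a\leq u+h.
\]
Equality holds throughout. So $w=u-1$, $q=h+2$, $h\leq2$, and $g$ is a map $S^i\to Q^i$ between spaces one of which has dimension one. By Lemma \ref{lem:graded}(c), the other nonzero pieces are among $S^{i+1}$ and $Q^{i-1}$. Thus an arrow in $I_C$ whose component $S^i\to Q^i$ vanishes acts by zero on $W_x$.

The space $Y=\Hom(S^i,Q^i)$ has dimension $u-1$. Let $Y_j\subseteq Y$ consist of the maps respecting $\overline W_j$. By symmetry, the dimension $d_e$ of an intersection of $e$ of the $Y_j$ depends only on $e$. If $d_e=d_{e+1}$, such an intersection lies in every $Y_j$. The map $g$ lies in at least $u-2$ of the $Y_j$, but not in all of them, by Lemma \ref{lem:sym}. Therefore $u-1=d_0>d_1>\dots>d_{u-1}$, and $d_{u-1}=0$. For $j\in J$, the components of the arrows in $B_j$ lie in $Y_{j'}$ for all $j'\neq j$, so they vanish. This contradicts Step 1.
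\end{proof}

\section{Configurations of lines}\label{sec:lines}

In this section $d\geq3$ and $m:=d-1$. We attach many lines to the rational curve $C$, and we bound the Castelnuovo-Mumford regularity of the resulting curve. We use the Horace method of Hartshorne and Hirschowitz \cite{HH}.

Write $\reg Y$ for the regularity of the ideal sheaf of $Y$. It is upper semicontinuous in flat families. If $Y$ is reduced, $H$ is a hyperplane, and $Y'$ is the union of the components of $Y$ not contained in $H$, the sequence $0\to\mathcal I_{Y'}(-1)\to\mathcal I_Y\to\mathcal I_{Y\cap H,H}\to0$ gives
\begin{equation}\label{eq:residual}
\reg Y\leq\max\{\reg Y'+1,\ \reg(Y\cap H)\}.
\end{equation}
A disjoint union of lines and points has regularity at most $t+1$ if and only if it imposes independent conditions on forms of degree $t$. Put
\[
\psi(m,t):=\frac1{2m}\binom{t+m-2}{m-1}.
\]
For $m\geq4$ and $t\geq1$ we have
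\begin{equation}\label{eq:count}
(t+1)\lceil\psi(m-1,t)\rceil+\lceil\psi(m,t)\rceil\leq\binom{t+m-2}{m-1}+t+2\leq\binom{t+m-1}{m-1}.
\end{equation}
The next lemma is a weak form of the main theorem of \cite{HH}. We include the short proof to show that the characteristic plays no role.

\begin{lemma}\label{lem:lines}
For $m\geq3$ and $t\geq0$, a union of at most $\lceil\psi(m,t)\rceil$ generic lines in $\PP^m$ has regularity at most $t+1$.
\end{lemma}

\begin{proof}
We use induction on $m$ and $t$. For $t=0$ the union is empty. Let $m=3$, so that $\psi(3,t)=t(t+1)/12$. For $t\leq2$ there is at most one line. For $t\geq3$, move at most $\lceil t/3\rceil$ lines into one ruling of a smooth quadric, leaving at most $\lceil\psi(3,t-2)\rceil$ generic lines. These meet the quadric in generic points. The trace imposes independent conditions in degree $t$, since
\[
(t+1)\lceil t/3\rceil+2\lceil\psi(3,t-2)\rceil\leq(t+1)^2.
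\]
We conclude by the residual sequence of the quadric.

For $m\geq4$ we have $\psi(m,t)\leq\psi(m,t-1)+\psi(m-1,t)$. Move at most $\lceil\psi(m-1,t)\rceil$ lines into a hyperplane, leaving at most $\lceil\psi(m,t-1)\rceil$. The trace consists of generic lines and generic points. It imposes independent conditions in degree $t$ by induction and \eqref{eq:count}. Apply \eqref{eq:residual}.
\end{proof}

\begin{lemma}\label{lem:horace}
Let $H'_1,\dots,H'_b$ be hyperplanes, and let $Y=Y_0\cup\dots\cup Y_b$ be a reduced curve with $Y_i\subset H'_i$ for $i\geq1$. Assume that $Y_j$ meets $H'_i$ transversally for $j\neq i$, that $Y_0$ avoids the double intersections of the hyperplanes, and that $Y$ avoids the triple ones. If the reduced schemes
\[
Y_0,\qquad Y_i\cup(Y_0\cap H'_i),\qquad Y\cap H'_i\cap H'_j\quad(i\neq j)
\]
have regularity at most $e$, then $\reg Y\leq e+b$.
\end{lemma}

\begin{proof}
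Remove the hyperplanes in order. At each point of $H'_i$ there is at most one branch of $Y$ outside $H'_i$, and it is transversal. So the $i$-th trace is the reduced union of $Y_i$, $Y_0\cap H'_i$ and the sets $Y_j\cap H'_i$ with $j>i$. Applying \eqref{eq:residual} inside $H'_i$ to the hyperplanes $H'_j$, $j>i$, we see that this trace has regularity at most $e+b-i$. Now apply \eqref{eq:residual} to $H'_1,\dots,H'_b$.
\end{proof}

Let $n$ be positive and even. By \cite[Theorem 1.1]{MSS} there is a multigraph $G$ on $n$ vertices which is a union of four perfect matchings and whose second largest eigenvalue is less than $2\sqrt3$. A set of $s\leq n/2$ vertices, $s\geq1$, is then joined to its complement by at least $(4-2\sqrt3)s(n-s)/n>s/4$ edges. Summing over components, we obtain:
\begin{equation}\label{eq:expander}
\text{deleting at most $n/8$ edges of $G$ leaves a component with more than $n/2$ vertices.}
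\end{equation}

Let $C\subset H_1$ be the generic rational curve of degree $n$ of Section \ref{sec:curves}, and let $1\leq b\leq a-1$. For $j=2,\dots,b+1$, identify the $n$ points of $C\cap H_j$ with the vertices of $G$. Through each such point $y$ take a generic line $L_y\subset H_j$. For each edge $yy'$ take the \emph{edge line} joining generic points of $L_y$ and $L_{y'}$. Let $\Gamma_j\subset H_j$ be the union of these $3n$ lines, and put
\[
\Gamma:=C\cup\Gamma_2\cup\dots\cup\Gamma_{b+1}.
\]

Binary forms of degree $n$ take arbitrary values at $n$ given points. So, for each fixed $j$, the set $C\cap H_j$ is generic in $H_1\cap H_j$, and the $L_y$ are generic lines of $H_j$. The curve $C$ is a smoothing of a generic chain of $n$ lines, so it is smooth if $m\geq3$ and nodal if $m=2$. It follows that $\Gamma$ is nodal and that the $\Gamma_j$ are pairwise disjoint. For $m\geq3$, the lines of $\Gamma_j$ meet only as prescribed by $G$.

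\begin{proposition}\label{prop:reg}
If $t\geq1$ and $n\leq\psi(m,t)$, then $\reg\Gamma\leq t+6t/m+b+8$.
\end{proposition}

\begin{proof}
Put $e=t+6t/m+7$. Apply Lemma \ref{lem:horace} to $H_1,\dots,H_{b+1}$ with $Y_0=\emptyset$. It suffices to show that $\Gamma_j$, $C$ and the finite sets $Z_{jj'}=\Gamma\cap H_j\cap H_{j'}$ have regularity at most $e$. Since $Z_{1j}$ is a hyperplane section of $\Gamma_j$, we may assume $j,j'\geq2$. For $m=2$ the three regularities are $3n$, $n$ and $6n$, and $n\leq t/4$. So let $m\geq3$.

Put $\kappa=\lceil(t+m)/2m\rceil$, so that $t+1+4\kappa\leq e$. Since $\psi(m,t)=\frac{t+m-2}{m}\psi(m-1,t)$, we can divide the edges of $G$ into $4\kappa$ matchings with at most $\lceil\psi(m-1,t)\rceil$ edges each. Choose generic hyperplanes $H'_1,\dots,H'_{4\kappa}$. Specialize the edge lines of the $i$-th matching so that they join the points $L_y\cap H'_i$.

\emph{The sets $Z_{jj'}$.} After specialization their points are still distinct. The lines $L_y$ contribute $2n$ generic points of $H_j\cap H_{j'}\simeq\PP^{m-1}$. For fixed $i$, the points $L_y\cap H'_i$ are generic even when $C$ is given. So the $i$-th matching contributes at most $2\lceil\psi(m-1,t)\rceil\leq\binom{t+m-2}{m-2}$ generic points of $H_j\cap H_{j'}\cap H'_i\simeq\PP^{m-2}$. Each of these groups has regularity at most $t+1$. By \eqref{eq:residual}, $\reg Z_{jj'}\leq t+1+4\kappa$.

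\emph{The curves $\Gamma_j$.} For $m\geq4$ the specialization creates no new intersections, so it is flat. Apply Lemma \ref{lem:horace} inside $H_j$, with $Y_0=\bigcup L_y$ and with $Y_i$ the union of the edge lines of the $i$-th matching. The schemes listed there are generic lines, generic lines and points, and at most $2\lceil\psi(m-1,t)\rceil$ generic points of a $\PP^{m-2}$. For the last we use that a generic line meets two hyperplanes in independent generic points. By Lemma \ref{lem:lines} and \eqref{eq:count}, all have regularity at most $t+1$. Hence $\reg\Gamma_j\leq t+1+4\kappa$.

For $m=3$ we do not specialize. The curve $\Gamma_j$ is a union of three sets of $n$ generic lines: the $L_y$, the edge lines of two perfect matchings, and those of the other two. The regularity of a union of two schemes with finite intersection is at most the sum of their regularities. Indeed, this holds for the product of the ideal sheaves \cite{Si}, which has finite colength in their intersection. So $\reg\Gamma_j\leq3(t+1)\leq e$.

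\emph{The curve $C$.} The argument for $\Gamma_j$ applies equally to a path with $n/2+1$ vertices in place of $G$. So a generic chain of $n+1$ lines has regularity at most $e$. The same then holds for a chain of $n$ lines, because sections extend from the shorter chain to the longer one. This chain is a flat specialization of $C$.
\end{proof}

\section{Restriction theorems}

In this section we prove the restriction theorem, first for sheaves and then for framed sheaves. We end with the examples that give the lower bound.

\subsubsection*{Unframed case}

\begin{theorem}\label{thm:unframed}
Let $(X,\cO_X(1))$ be a nonsingular polarized variety of dimension $d\geq2$, and let $E$ be a $\mu$-semistable torsion free sheaf of rank at most $r$. If $a\geq a_0(r,d)$, then $E|_D$ is $\mu$-semistable for general $D\in|\cO_X(a)|$.
\end{theorem}

\begin{proof}
Otherwise Proposition \ref{prop:degeneration} gives a negative module of rank at most $r$, and $r>a$ by Proposition \ref{prop:linear}. Since $a_0(r,2)=r$, we have $d\geq3$. Put $m=d-1$ and $\beta=1+a_*/m$. Then
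\[
r>a\geq a_*+16(\log_2d+11)\beta.
\]

\emph{Step 1: we choose the parameters.} Put $u=\lceil\log_2d\rceil$, so that $2\leq u\leq m$, and put
\[
t=a_*+1+\lceil16u\beta\rceil,\qquad b=\lceil33\beta\rceil.
\]
Since $a_*+m=m\beta$, we have
\[
\binom{t+m-1}{m}\geq\Big(1+\frac{16u}{m}\Big)^m\binom{a_*+m}{m}\geq17^ur,\qquad t+m-1\leq(d+16u)\beta\leq9\cdot2^u\beta.
\]
Therefore
\[
\psi(m,t)=\frac{1}{2(t+m-1)}\binom{t+m-1}{m}\geq\frac{4r}{\beta}\geq4.
\]
Let $n$ be the largest even integer not exceeding $\psi(m,t)$. Then $n\geq2r/\beta$, so
\begin{equation}\label{eq:bn}
bn\geq66r.
\end{equation}
Moreover $t\leq a_*+2+16u\beta\leq17m\beta$, and hence
\[
t+6t/m+b+7\leq a_*+(16u+145)\beta\leq a.
\]
Construct $\Gamma$ as in Section \ref{sec:lines}. By Proposition \ref{prop:reg}, the map $V_\Omega\to H^0(\Gamma,\cO(a))$ is surjective.

\emph{Step 2: we find a small sufficient subspace.} Mark $a+1$ points on each line of $\Gamma$, including all singular points of $\Gamma$ on it. Mark $an+1$ points on the source $\PP^1$ of $\nu$, including all preimages of singular points of $\Gamma$. Choose the remaining marks generically. There is room for this. For $m\geq3$, a line has at most $5$ singular points and $\PP^1$ has $bn$ preimages. For $m=2$, the numbers are at most $3n$ and $bn+(n-1)(n-2)$, and $n\leq t/4$. In both cases some mark on $\PP^1$ maps to a smooth point $p_0$ of $\Gamma$.

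As $\Gamma$ is nodal, sections of $\cO_\Gamma(a)$ take arbitrary values at the marked points of $\Gamma$. So these points impose independent conditions on $V_\Omega$. Complete them by generic points of $\PP^d$ to a set $\mathcal P$ of $\dim V$ independent points. Let $(e_p)_{p\in\mathcal P}$ be the Lagrange basis, in which $e_p$ vanishes at all points of $\mathcal P$ except $p$.

The $e_p$ with $p\notin C$ form a basis of $I_C$. The forms $e_p-\frac{e_p(x)}{e_{p_0}(x)}e_{p_0}$, with $p\in C$ and $p\neq p_0$, give a basis of $M_x/I_C$. Apply Lemma \ref{lem:helly} to $\overline W$ and these arrows. We obtain a set $\Sigma\subseteq\mathcal P$ with $p_0\in\Sigma$ and $|\Sigma|\leq r$ such that
\[
U:=\langle e_p\mid p\in\Sigma\rangle
\]
is sufficient.

For $p\in C\setminus\{p_0\}$, the binary forms $\nu^*e_{p_0}$ and $\nu^*e_p$ have degree $an$ and at least $an-2$ common zeros. So $M_{\langle e_{p_0},e_p\rangle}$ has degree at least $-2$. Hence Lemma \ref{lem:key} applies to $U$ with $c=2$.

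\emph{Step 3: we find many trees on which $U$ vanishes.} Call $j\in\{2,\dots,b+1\}$ \emph{good} if $|\Sigma\cap\Gamma_j|\leq n/64$. The $\Gamma_j$ are disjoint, so at least $b-64r/n$ indices are good.

Fix a good $j$. Delete an edge $yy'$ of $G$ if its edge line, $L_y$ or $L_{y'}$ meets $\Sigma$. A point lies on at most two lines, so it causes at most eight deletions. By \eqref{eq:expander}, there remains a component with more than $n/2$ vertices. A spanning tree of this component gives a tree of more than $n$ lines, none of which meets $\Sigma$. For each vertex $y$ of the component, choose a subtree $T$ of exactly $n$ lines containing $L_y$. Every element of $U$ vanishes at $a+1$ points of each line of $T$, so $U\subseteq I_T$.

A tree of lines in a projective space is smoothable as a map. So $(T,y)$ is a specialization of the generic pointed rational curve of degree $n$ in $H_j$. The space of forms vanishing on that curve specializes to a subspace of $I_T$, and this subspace is all of $I_T$. Indeed, for $m=2$ all plane curves of degree $n$ impose the same number of conditions. For $m\geq3$, a rational curve of degree $n$ imposes at most $an+1$ conditions, while $T$ contains $an+1$ points of $\mathcal P$. Since $y\in C\subset D^\circ$, inequality \eqref{eq:semicont} gives
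\[
\gamma(W_y,U)\geq\gamma(W_y,I_T)\geq\gamma_n.
\]

By \eqref{eq:bn}, the number of points $y\in C$ obtained in this way is
\[
v\geq\Big(b-\frac{64r}{n}\Big)\frac n2\geq r.
\]
On the other hand, Lemma \ref{lem:key} and \eqref{eq:h} give $v<2h\leq r$. This is a contradiction.
\end{proof}

\subsubsection*{Framed case}

\begin{theorem}\label{thm:framed}
Let $(X,\cO_X(1))$ be a nonsingular polarized variety of dimension $d\geq2$, and let $F$ be a sheaf on $X$. Let $\cE=(E,\alpha\colon E\to F)$ have rank $r>0$ and nonzero framing. For every $a\geq a_0(r,d)$ there is a dense open set $U_a\subseteq|\cO_X(a)|$ of smooth divisors, independent of $\delta_1$, with the following property. If $\cE$ is $\mu$-(semi)stable with respect to $\delta_1$, then $\cE|_D$ is $\mu$-(semi)stable with respect to $a\delta_1$ for all $D\in U_a$.
\end{theorem}

\begin{proof}
We may assume that $\cE$ is $\mu$-semistable for some $\delta_1$. Then $\ker\alpha$ is torsion free and $\dim\mathrm{Im}\,\alpha\geq1$. The Harder-Narasimhan factors of $\ker\alpha$ and of $E/T(E)$ have rank at most $r$. By Theorem \ref{thm:unframed} and \cite[Corollary 1.1.14]{HL2}, their restrictions to a general $D$ are torsion free and $\mu$-semistable.

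A general $D$ is also smooth and irreducible, and it contains no associated point of $E$, $\mathrm{Im}\,\alpha$ or $\operatorname{coker}\alpha$. Hence $\alpha|_D\neq0$, $\ker(\alpha|_D)=(\ker\alpha)|_D$ and $T(E|_D)=T(E)|_D$. The two Harder-Narasimhan filtrations restrict to Harder-Narasimhan filtrations, and all degrees are multiplied by $a$. So, with the parameter $a\delta_1$ on $D$, each of the three numbers in Proposition \ref{prop:slopes} is multiplied by $a$. Both the weak and the strict inequalities are preserved.
\end{proof}

\begin{remark}
If $F$ is supported on a divisor $D_{fr}$, Bertini's theorem allows us to shrink $U_a$ so that its members meet the smooth locus of $(D_{fr})_{\mathrm{red}}$ transversally, as in \cite{Sa}. \triend
\end{remark}

\subsubsection*{The lower bound}

\begin{example}
Let $1\leq a<a_*(r,d)$, that is, $r\geq\binom{a+d-1}{d-1}$. Let $H\subset\PP^d$ be a hyperplane. For large $c$, choose a nonzero form $g$ of degree $c-a$ on $H$ and an $r$-dimensional space $P$ with
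\[
g\cdot H^0(H,\cO(a))\subseteq P\subseteq H^0(H,\cO(c)).
\]
Let $\cE$ be given by the evaluation map $\alpha\colon P\otimes\cO_{\PP^d}\to F:=\cO_H(c)$.

A nonzero subsheaf of $P\otimes\cO$ has degree at most zero. If its degree is zero, its Pl\"ucker coordinates are constant, so it agrees in codimension one with $P'\otimes\cO$ for a subspace $P'\neq0$. Such a subsheaf is not contained in $\ker\alpha$. Hence $\mu_{\max}(\ker\alpha)\leq-1/r$. Since $\mu(\cE)=-\delta_1/r$, Proposition \ref{prop:slopes} shows that $\cE$ is $\mu$-stable for $0<\delta_1<1$.

Let $D=\{f=0\}$ be any smooth hypersurface of degree $a$ other than $H$. The element $g\cdot f|_H\in P$ is nonzero and vanishes on $D\cap H$. It spans a subsheaf $\cO_D\subseteq\ker(\alpha|_D)$, of slope $0>-a\delta_1/r$. So $\cE|_D$ is not $\mu$-semistable. This completes the proof of the theorem stated in the Introduction. \triend
\end{example}

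\end{document}
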